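\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
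\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of Poisson statistics for one-dimensional random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an $N\times N$ real Gaussian block band matrix with bandwidth $W$. Fan and Zou \cite{FZ} proved that its bulk local statistics are asymptotically Poisson when $W^2\log N/N\to0$. We give a shorter proof of their full theorem that does not use the local law of the delocalized phase. The new ingredients are: (1) a direct proof that the density of states converges pointwise to the semicircle density, based on Gaussian integration by parts in one block; (2) a decoupling of $H$ by one Schur complement at a real energy. We quote two results on band matrices, the Wegner--Minami estimates of \cite{PSSS} and the localization bound of \cite{Drogin}.
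\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random band matrices interpolate between random Schr\"odinger operators and Wigner matrices. For an $N\times N$ matrix of bandwidth $W$ in one dimension, the simulations of Casati, Molinari and Izrailev \cite{CMI} and the calculations of Fyodorov and Mirlin \cite{FM} predict a transition at $W\sim\sqrt N$. Narrower bands should have localized eigenvectors and Poisson local statistics. Wider bands should behave like the Gaussian ensembles.

For random Schr\"odinger operators, Poisson statistics were derived from localization by Molchanov \cite{Mol} and Minami \cite{Min}; see also Germinet and Klopp \cite{GK}. One splits the system into nearly independent boxes and shows that a box rarely has two eigenvalues in a window of width $1/N$. The density of states then gives the intensity of the limit.

For band matrices, the delocalized regime $W\ge N^{1/2+\eps}$ was settled by Yau and Yin \cite{YY} and by Erd\H{o}s and Riabov \cite{ER}. On the localized side, Schenker's method \cite{Sch} was refined in \cite{PSSS,CS,CPSS}, and Drogin \cite{Drogin} obtained decay on the optimal scale $W^2$. Drogin identifies the density of states as the main remaining obstacle to Poisson statistics. It must be controlled on the scale $1/N$, while the model changes with $N$. Supersymmetric methods give such control for a special complex Hermitian variance profile \cite{DPS,SS,DLS}.

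Poisson statistics were proved for fixed $W$ by Brodie and Hislop \cite{BH}, and Hislop and Krishna \cite{HK} obtained partial results for growing $W$. Fan and Zou \cite{FZ} reached the range $W^2\log N/N\to0$ for the real Gaussian block model. They control the density of states by comparing systems of several sizes and applying the local law of \cite{ER} at $\im z=W^{-7/4}$. That local law is a main result of the theory of the delocalized phase. More recently, Ghosal and Remy \cite{GR} constructed the limit of a complex Hermitian block model as $N/W^2\to\tau$ and showed that it becomes Poisson as $\tau\to\infty$. Han \cite{Han} proved Poisson statistics for a non-Hermitian block model.

In this paper, we give a simpler proof of the theorem of Fan and Zou, stated as Theorem \ref{thm:main} below. We do not need the local law for band matrices, nor the couplings and resolvent comparisons of \cite{FZ}. Drogin's bound is used in its original form, for an open system at a real energy, so it does not have to be extended to boundary perturbations, periodic systems or complex energies. The proof also shows that the density of states converges locally uniformly on $\R$ to the semicircle density whenever $W$ and $N/W$ both tend to infinity. We do not recover the convergence rates for the density of states in \cite{FZ}, which are not part of their main theorem.

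\subsection{Main ideas}
We prove our estimates on the density of states uniformly over boundary conditions. This lets us eliminate any part of the system by a Schur complement and then condition on it. The proof has three steps.
\begin{enumerate}
\item \emph{One block.} Given the rest of the matrix, a block is a deformed GOE matrix. We show that its mean density hardly changes when a small imaginary part, independent of $W$, is added to the energy (Lemma \ref{lem:block}).
\item \emph{Finitely many blocks.} Once one block has such an imaginary part, the Ward identity lets us add a smaller one to many neighboring blocks. Only a global law for a fixed number of blocks is then needed. A maximum principle removes the effect of the boundary (Lemma \ref{lem:dos}).
\item \emph{Decoupling.} We separate long boxes by corridors and eliminate the corridors at the fixed energy $E$. Up to a negligible error, the boxes become conditionally independent. Elimination can only lower the eigenvalue count in an interval with endpoint $E$. Since the mean counts agree asymptotically, the counts agree with high probability (Section \ref{sec:proof}).
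\end{enumerate}

Several of the tools are borrowed. The superposition argument in (3) is Minami's \cite{Min}, and we carry it out as in \cite{FZ}. Buffer regions of a comparable width appear in \cite{FZ,Han}. Splitting off the trace of a Gaussian matrix to smooth its density is taken from \cite{FZ}. The Cauchy averaging in Lemma \ref{lem:rho} goes back to Lloyd \cite{Lloyd} and is used for block matrices in \cite{PSSS}.

The first half of (1) is a loop equation \cite{Joh} used in the manner of Mermin and Wagner. Arguments of Mermin--Wagner type were applied to localization in \cite{CPSS,Drogin}, and cutoffs of small $\dot H^{1/2}$ norm are familiar from Ghosh's proof of rigidity of the sine process \cite{Ghosh}. The second half of (1) uses Pastur's equation \cite{Pastur} and a version of Biane's regularity estimate for free convolution \cite{Biane}. It is related to local laws for deformed GOE matrices such as that of \cite{LY}, but we need arbitrary deformations and scales down to a constant multiple of $1/W$. The maximum principle in (2) is a form of the contraction property of the Dyson equation in the hyperbolic metric \cite{HRS,AEK}. We prove what we use of these tools.

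\medskip
\paragraph{\bf Organization of the remaining text.} Section \ref{sec:model} states the theorem. Section \ref{sec:apriori} records the two quoted estimates and a formula for the density of states. The limits of this density are found in Section \ref{sec:dos}, using a one-block lemma proved in Section \ref{sec:block}. Section \ref{sec:proof} proves the theorem, and Section \ref{sec:open} lists some questions.

\subsection{Model and main results}\label{sec:model}

\begin{definition}[Block random band matrices]
Let $W\ge1$, $n\ge3$ and $N=nW$. Divide $\Z/N\Z$ into $n$ consecutive blocks of size $W$, arranged on a circle. The real symmetric matrix $H=H_{W,N}$ has independent centered Gaussian entries on and above the diagonal. The variance of $H_{ab}$ is $1/(3W)$ if $a$ and $b$ lie in equal or adjacent blocks, and is zero otherwise. The \emph{open matrix} $H^{\mathrm o}_L$ is defined in the same way with $L\ge1$ blocks arranged on a line.
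\end{definition}

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$. We will see that $N^{-1}\E\sum_i\delta_{\lambda_i}$ has a continuous density, denoted by $\rho_{W,N}$. The $k$-point correlation function $\mathbf r_N^{(k)}$ is the density of $\E\sum\delta_{(\lambda_{i_1},\dots,\lambda_{i_k})}$, where the sum is over distinct indices.\footnote{This density exists. Given the off-diagonal entries, the coefficients of the characteristic polynomial are polynomials in the diagonal entries. The top-degree part of their Jacobian is a Vandermonde determinant, so the Jacobian is nonzero almost everywhere. Hence the coefficients, and therefore the eigenvalues, have a joint density.} Let $\rsc(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$. Its Stieltjes transform $\msc$ maps $\C_+$ to $\C_+$ and satisfies $-1/\msc(z)=z+\msc(z)$. We write $\mathrm{PPP}(\mu)$ for the Poisson point process with intensity $\mu$, and $\Longrightarrow$ for convergence in distribution in the vague topology.

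\begin{theorem}[Fan and Zou \cite{FZ}]\label{thm:main}
For each $W\ge1$, the densities $\rho_{W,N}$ converge locally uniformly as $N\to\infty$ to a continuous, strictly positive probability density $\rho_W$. Fix $E\in(-2,2)$, and let $N\to\infty$ with $W=W(N)\ge1$ such that
\begin{equation}\label{eq:assumption}
W^2\log N/N\to0 .
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] $\xi:=\sum_i\delta_{N\rho_W(E)(\lambda_i-E)}\Longrightarrow\mathrm{PPP}(\rd\lambda)$. Equivalently, for every nonnegative $f\in C_c(\R)$,
\[
\E\exp\Bigl(-\int f\,\rd\xi\Bigr)\to\exp\Bigl(-\int(1-e^{-f(\lambda)})\,\rd\lambda\Bigr).
\]
\item[(ii)] If also $W\to\infty$, then $\sum_i\delta_{N(\lambda_i-E)}\Longrightarrow\mathrm{PPP}(\rsc(E)\,\rd\lambda)$.
\item[(iii)] For every $k\ge1$ and $F\in C_c(\R^k)$,
\[
\frac1{[N\rho_W(E)]^k}\int_{\R^k}F(x)\,\mathbf r_N^{(k)}\Bigl(E+\frac{x_1}{N\rho_W(E)},\dots,E+\frac{x_k}{N\rho_W(E)}\Bigr)\rd x\to\int_{\R^k}F(x)\,\rd x .
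\]
\end{enumerate}
\end{theorem}

Throughout, $P_j$ is the projection onto block $j$ and $M_{jk}$ is a $W\times W$ block of a matrix $M$. The indices $a,b$ denote single sites. We put $\av{X}=W^{-1}\Tr X$ and identify scalars with multiples of the identity. The number of eigenvalues of $M$ in $I$ is $\cN_I(M)$. Constants $C,c>0$ do not depend on $W$, on the number of blocks, or on any deterministic matrix added to the model. They may depend on an energy bound $E_0$ and, in Section \ref{sec:proof}, on $E$ and the test function.

\section{Preliminaries}

\subsection{A priori estimates}\label{sec:apriori}
Let $V$ be the $W\times W$ GOE matrix normalized by $\E V_{ab}^2=(1+\delta_{ab})/(6W)$. We realize each diagonal block of our matrices as $V_j+A_j'$. Here $V_j$ is a copy of $V$, the symmetric Gaussian matrix $A_j'$ has zero diagonal and off-diagonal variances $1/(6W)$, and all these matrices are independent. The next two lemmas are the results that we quote.

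\begin{lemma}[Wegner and Minami estimates {\cite[Theorems 2 and 3]{PSSS}}]\label{lem:WM}
Let $M=(V_1\oplus\dots\oplus V_L)+D$, where $D$ is real symmetric and independent of the $V_j$. For every interval $I$ and every $k\ge1$,
\[
\E\,\cN_I(M)(\cN_I(M)-1)\cdots(\cN_I(M)-k+1)\le(CLW|I|)^k .
\]
\end{lemma}

This form follows from \cite{PSSS} by conditioning on $D$ and rescaling by $\sqrt6$. In particular, a fixed real number is almost surely not an eigenvalue of such a matrix. We will invert these matrices at real energies without further comment.

\begin{lemma}[Fractional moments {\cite[Theorem 2]{Drogin}}]\label{lem:Drogin}
Fix $E_0>0$. Let $\mathsf G$ be the $(1,\ell)$ block of $(H^{\mathrm o}_\ell-E)^{-1}$. For all $W,\ell\ge1$, $|E|\le E_0$ and unit vectors $w\in\R^W$,
\[
\E\|\mathsf Gw\|^{1/5}\le CW^Ce^{-c\ell/W}.
\]
\end{lemma}

The regularity hypothesis of \cite{Drogin} holds because the nonzero entries of $\sqrt W H^{\mathrm o}_\ell$ are centered Gaussians of variance $1/3$. Let $B,B'$ be off-diagonal blocks of the model that are independent of $\mathsf G$. Summing over a basis of vectors $w$ gives
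\begin{equation}\label{eq:corridor}
\E\|B\mathsf GB'\|^{1/5}\le CW^Ce^{-c\ell/W}.
\end{equation}

We next define the mean density of one block. Write $V=V^0+\av V$. The traceless part $V^0$ is independent of the Gaussian variable $\av V$, whose density we call $p$. Let $\nu(\rd s)=\rd s/(\pi(1+s^2))$. For real symmetric $W\times W$ matrices $X$ and $Y\ge0$, put
\[
\varrho(X)=\E\av{p(V^0-X)},\qquad \varrho(X+\ii Y)=\int\varrho(X+sY)\,\nu(\rd s).
\]
We denote the set of these matrices $X+\ii Y$ by $\mathbb H$.

\begin{lemma}\label{lem:rho}
The function $\varrho$ is continuous on $\mathbb H$, and $0<\varrho\le C$. On real matrices it is Lipschitz, with a constant depending on $W$. The normalized mean eigenvalue density of $V-X$ is $x\mapsto\varrho(X+x)$. For $Z=X+\ii Y\in\mathbb H$ and $\eta>0$,
\begin{equation}\label{eq:Cauchy}
\frac1\pi\E\im\av{(V-Z-\ii\eta)^{-1}}=\int\varrho(X+sY+\ii\eta)\,\nu(\rd s)=\varrho(Z+\ii\eta).
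\end{equation}
\end{lemma}

\begin{proof}
The formula for the density follows by integrating over $\av V$. The function $p$ is positive and Lipschitz, so by Weyl's inequality $\varrho$ has the same properties on real matrices. Lemma \ref{lem:WM} gives $\varrho\le C$, and bounded convergence gives continuity on $\mathbb H$.

For $Y=0$, \eqref{eq:Cauchy} is the Poisson integral of the density. For general $Y$, the function $s\mapsto\av{(V-X-sY-\ii\eta)^{-1}}$ is bounded and holomorphic on $\overline{\C}_+$. Its value at $s=\ii$ is therefore its $\nu$-average, which proves the first equality. For the second, apply the first with $(Y+\eta,\eta')$ in place of $(Y,\eta)$ and let $\eta'\downarrow0$.
\end{proof}

\begin{definition}[Chains]
A \emph{chain} of length $L$ is a matrix $M=H^{\mathrm o}_L+\Sigma$, where $\Sigma$ is deterministic and real symmetric, and $\Sigma_{ab}=0$ unless both $a$ and $b$ lie in the union of the two end blocks. The \emph{depth} of a block is its distance to the nearer end block.
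\end{definition}

Conditionally on its corner blocks, $H$ is a chain of length $n$.

We allow each block of a chain to have its own energy. For $\zeta\in\overline{\C}_+^{\,L}$, identified with the matrix $\sum_k\zeta_kP_k$, put
\[
G=(M-\zeta)^{-1},\qquad g_j=\av{G_{jj}}.
\]
The inverse exists almost surely. Indeed, a null vector of $M-\zeta$ vanishes on the blocks with $\im\zeta_k>0$, so it is a null vector of a real principal submatrix covered by Lemma \ref{lem:WM}. The same holds for the restriction of $M-\zeta$ to the set $j^c$ of blocks other than $j$. The Schur complement formula gives
\[
G_{jj}=(V_j-Z_j(\zeta))^{-1},\qquad Z_j(\zeta):=\zeta_j+V_j-M_{jj}+M_{jj^c}\bigl((M-\zeta)_{j^cj^c}\bigr)^{-1}M_{j^cj}.
\]
The matrix $Z_j(\zeta)$ is independent of $V_j$. Moreover, $Z_j(\zeta)-\zeta_j$ lies in $\mathbb H$ and does not depend on $\zeta_j$. By \eqref{eq:Cauchy},
\begin{equation}\label{eq:localWegner}
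\E\im g_j=\pi\,\E\varrho(Z_j(\zeta))\le C\qquad\text{whenever }\im\zeta_j>0 .
\end{equation}

Now take all $\zeta_k$ equal to $z$. Then $\E\varrho(Z_j(z))$ is the Poisson integral of the measure $I\mapsto W^{-1}\E\Tr P_j\one_I(M)$. By bounded convergence it is continuous up to the real axis. Hence this measure has the continuous density
\begin{equation}\label{eq:localdensity}
\rho_j^M(E)=\E\varrho(Z_j(E))\le C .
\end{equation}
The normalized mean eigenvalue density of $M$ is $\rho^M=L^{-1}\sum_j\rho_j^M$. Averaging $\rho^M$ over the corner blocks gives $\rho_{W,N}$.

\subsection{Density of states}\label{sec:dos}

\begin{lemma}\label{lem:dos}
The following limits are uniform over all chains $M$ and over $E$ in any compact subset of $\R$.
\begin{enumerate}
\item[(a)] For each fixed $W$, there is a continuous function $\rho_W>0$ such that $\rho_j^M(E)\to\rho_W(E)$ as the depth of $j$ tends to infinity.
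\item[(b)] $\rho_j^M(E)\to\rsc(E)$ as $W$ and the depth of $j$ both tend to infinity.
\end{enumerate}
\end{lemma}

Part (b) does not use localization. It rests on the following lemma, which is proved in Section \ref{sec:block}.

\begin{lemma}[One block]\label{lem:block}
Let $\osc_W(\eta)=\sup_{Z\in\mathbb H}|\varrho(Z+\ii\eta)-\varrho(Z)|$. For every fixed $\eta>0$,
\[
\limsup_{W\to\infty}\osc_W(\eta)\le C\eta^{1/3}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dos}]
Label the blocks so that $j=0$, and let $|E|\le E_0$.

\smallskip
(a) Suppose that block $0$ has depth greater than $\ell$. Let $Z^{(\ell)}(E)$ be the matrix $Z_0(E)$ computed for the restriction of $M$ to the blocks $-\ell,\dots,\ell$. This restriction is an open matrix. Block inversion gives
\[
Z_0(E)-Z^{(\ell)}(E)=Q\Theta Q^{\mathsf T},
\]
where $\Theta$ is the restriction of $(M_{0^c0^c}-E)^{-1}$ to the two blocks $\pm(\ell+1)$. The matrix $Q$ consists of two products of the form in \eqref{eq:corridor}, one for the blocks $1,\dots,\ell$ and one for the blocks $-1,\dots,-\ell$.

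By the Schur complement formula, $\Theta^{-1}$ is the sum of $V_{-\ell-1}\oplus V_{\ell+1}$ and an independent real symmetric matrix. Lemma \ref{lem:WM} therefore gives $\P(\|\Theta\|>t)\le CW/t$. Together with \eqref{eq:corridor}, this shows that $Z_0(E)-Z^{(\ell)}(E)\to0$ in probability as $\ell\to\infty$, uniformly in $M$ and $E$.

Realize all the $Z^{(\ell)}$ on one two-sided sequence of blocks, and take $M$ to be a longer open matrix. We see that $Z^{(\ell)}(E)$ is Cauchy in probability, uniformly in $E$. Call its limit $Z^{(\infty)}(E)$, and put $\rho_W(E)=\E\varrho(Z^{(\infty)}(E))>0$. Since $\varrho$ is bounded and Lipschitz, \eqref{eq:localdensity} gives the stated convergence. As a locally uniform limit of continuous functions, $\rho_W$ is continuous.

\smallskip
(b) Fix $\eta\in(0,1)$, and put
\[
\eta_0=\eta^{1/4},\qquad K=\lceil\eta^{-2/3}\rceil+1,\qquad \Lambda=\{-K,\dots,K\}.
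\]
Suppose that block $0$ has depth greater than $K$. We will let $W\to\infty$ first and $\eta\to0$ afterwards.

\smallskip
\emph{Step 1: making the energy complex in $\Lambda$.} For $y\in[0,\infty)^L$, let $u(y)=\E\varrho(Z_0(E+\ii y))$, so that $u(0)=\rho_0^M(E)$. We move $y$ along the path
\[
0\ \longrightarrow\ \eta_0\one_{\{0\}}\ \longrightarrow\ \eta_0\one_{\{0\}}+\eta\one_\Lambda\ \longrightarrow\ \eta\one_\Lambda .
\]
The first and last moves translate $Z_0$ by $\pm\ii\eta_0$, so each changes $u$ by at most $\osc_W(\eta_0)$. For the middle move, take $y=\eta_0\one_{\{0\}}+s\one_\Lambda$ with $0<s\le\eta$. The matrix $G$ is symmetric, and the Ward identity gives $\im G=G(\sum_ky_kP_k)G^*\ge\eta_0GP_0G^*$. Hence
\[
|\partial_sg_0|=\frac1W\Bigl|\sum_{k\in\Lambda}\Tr P_0GP_kG\Bigr|\le\frac1W\sum_{k\in\Lambda}\|P_kGP_0\|_{\HS}^2\le\frac1{\eta_0}\sum_{k\in\Lambda}\im g_k .
\]
By \eqref{eq:localWegner}, the middle move changes $u$ by at most $CK\eta/\eta_0\le C\eta^{1/12}$. Thus
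\begin{equation}\label{eq:step1}
|\rho_0^M(E)-u(\eta\one_\Lambda)|\le2\osc_W(\eta_0)+C\eta^{1/12}.
\end{equation}

\emph{Step 2: the Dyson equation in $\Lambda$.} At $y=\eta\one_\Lambda$, the energy outside $\Lambda$ is real. Eliminating the blocks outside $\Lambda$ gives $G_{\Lambda\Lambda}=(M'-z)^{-1}$ with $z=E+\ii\eta$. Conditionally on the entries outside $\Lambda\times\Lambda$, the matrix $M'$ is a chain on $\Lambda$. It therefore suffices to estimate $\E g_0$ uniformly over such chains, and we now write $G=(M'-z)^{-1}$.

Put $(Sv)_j=(v_{j-1}+v_j+v_{j+1})/3$. Let $a$ be a site in a block $j$ with $|j|<K$. Gaussian integration by parts in $1+zG_{aa}=\sum_bM'_{ab}G_{ba}$, together with $\sum_b|G_{ab}|^2\le\eta^{-2}$, gives
\[
1+z\,\E g_j+\E[g_j(Sg)_j]=O(W^{-1}\eta^{-2}).
\]
For every $k\in\Lambda$, the Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}g_k\le CW^{-3}\E\|GP_kG\|_{\HS}^2\le CW^{-2}\eta^{-4}.
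\]
Consider any sequence of chains on $\Lambda$ and energies with $W\to\infty$. Pass to a subsequence along which $E$ converges and $\E g_j\to m_j$ for all $j\in\Lambda$. Then $|m_j|\le1/\eta$, $\im m_j\ge0$, and, for the limiting $z$,
\begin{equation}\label{eq:Dyson}
-1/m_j=z+(Sm)_j,\qquad |j|<K .
\end{equation}

\emph{Step 3: a maximum principle.} Put $v_j=\im m_j$ and $d_j=m_j-\msc(z)$. For $|j|<K$, \eqref{eq:Dyson} gives
\[
v_j=|m_j|^2\bigl(\eta+(Sv)_j\bigr),\qquad d_j=m_j\msc(Sd)_j,\qquad |m_j|\ge c\eta .
\]
In particular $v_j\ge c\eta^3$, so $D_j:=|d_j|^2/v_j\le C\eta^{-5}$. Also $|\msc|^2=\im\msc/(\eta+\im\msc)\le1/(1+\eta)$. For $|j|<K-1$, the Cauchy--Schwarz inequality now yields
\[
D_j\le|\msc|^2\,\frac{|(Sd)_j|^2}{(Sv)_j}\le\frac{(SD)_j}{1+\eta}.
\]
The function $h_j=\cosh(\sqrt\eta\,j)$ satisfies $Sh<(1+\eta)h$. A positive maximum of $D_j/h_j$ over $|j|\le K-1$ can therefore only occur at $|j|=K-1$. It follows that
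\[
|m_0-\msc(z)|^2=v_0D_0\le C\eta^{-6}/h_{K-1}\le C\eta^{-6}\exp(-\eta^{-1/6}).
\]

Combining this with \eqref{eq:localWegner}, \eqref{eq:step1} and Lemma \ref{lem:block}, we obtain
\[
\limsup_{W\to\infty}\ \sup\bigl|\rho_0^M(E)-\pi^{-1}\im\msc(E+\ii\eta)\bigr|\le C\eta^{1/12},
\]
where the supremum is over $|E|\le E_0$ and over chains in which block $0$ has depth greater than $K$. Since $\pi^{-1}\im\msc(E+\ii\eta)\to\rsc(E)$ uniformly as $\eta\to0$, this proves (b).
\end{proof}

We record three consequences. First, blocks of bounded depth contribute $O(1/L)$ to $\rho^M$, by \eqref{eq:localdensity}. So (a) shows that $\rho_{W,N}\to\rho_W$ locally uniformly. The limit has mass one because $\int x^2\rho_{W,N}(x)\,\rd x=1$ gives tightness. This proves the first assertion of Theorem \ref{thm:main}.

Second, (a) and (b) together show that
\begin{equation}\label{eq:rhoW}
\rho_W\to\rsc\ \text{ locally uniformly as }W\to\infty,\qquad\text{and hence}\qquad \inf_{W\ge1}\rho_W(E)>0\ \text{ for }|E|<2 .
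\end{equation}

Third, fix $E\in(-2,2)$. Then
\begin{equation}\label{eq:intensity}
\frac{\rho^M(E')}{\rho_W(E)}\to1\qquad\text{as }L\to\infty\text{ and }E'\to E,
\end{equation}
uniformly in $W$ and in the chain $M$ of length $L$. Indeed, any sequence of chains has a subsequence along which $W$ is constant or tends to infinity. In the first case we apply (a), and in the second (b) and \eqref{eq:rhoW}.

\subsection{Proof of Lemma \ref{lem:block}}\label{sec:block}
By \eqref{eq:Cauchy}, $\varrho(Z+\ii\eta)-\varrho(Z)$ is an average of differences $\varrho(X+\ii\eta)-\varrho(X)$ with $X$ real. It therefore suffices to treat real $X$. Rescaling the energy by $\sqrt6$ changes only constants, so in this subsection we normalize $V$ by $\E V_{ab}^2=(1+\delta_{ab})/W$. Since $\varrho$ is bounded, we may assume $\eta\le1$. Put
\[
M=V-X,\qquad G=(M-z)^{-1},\qquad g(z)=\av G .
\]
All estimates below are uniform in $X$.

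We need two preparations. By Lemma \ref{lem:WM},
\begin{equation}\label{eq:cells}
\E\,\cN_I(M)^2\le C\quad\text{if }|I|\le1/W,\qquad\qquad \E(\im g(z))^2\le C\quad\text{if }\im z\ge1/(2W).
\end{equation}
The second bound follows from the first by dividing $\R$ into intervals of length $1/W$ and applying Minkowski's inequality.

Next, let $(e_\alpha)$ be a Hilbert--Schmidt orthonormal basis of the real symmetric matrices, and let $\partial_\alpha$ be the derivative in the direction $e_\alpha$. For a smooth matrix-valued function $\Phi(V)$ with bounded derivatives, define
\[
\cD(\Phi)=\Tr V\Phi-\frac2W\sum_\alpha\Tr e_\alpha\partial_\alpha\Phi .
\]
Then, for smooth scalar functions $F(V)$ with bounded derivatives,
\begin{equation}\label{eq:IBP}
\E[F\,\cD(\Phi)]=\frac2W\E\sum_\alpha\partial_\alpha F\,\Tr e_\alpha\Phi,\qquad
\E|\cD(\Phi)|^2\le\frac2W\E\|\Phi\|_{\HS}^2+\frac4{W^2}\E\sum_\alpha\|\partial_\alpha\Phi\|_{\HS}^2 .
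\end{equation}
To see this, write $V=\sqrt{2/W}\sum_\alpha\gamma_\alpha e_\alpha$ with $\gamma$ a standard Gaussian vector, and put $v_\alpha=\sqrt{2/W}\Tr e_\alpha\Phi$. Then $\cD(\Phi)=\gamma\cdot v-\operatorname{div}v$. One integration by parts gives the identity in \eqref{eq:IBP}. Two give
\[
\E|\gamma\cdot v-\operatorname{div}v|^2=\E|v|^2+\E\sum_{\alpha,\beta}\frac{\partial v_\beta}{\partial\gamma_\alpha}\overline{\frac{\partial v_\alpha}{\partial\gamma_\beta}},
\]
and the inequality follows by Cauchy--Schwarz.

\smallskip
\emph{Step 1: from the real axis to height $T/W$.} We claim that, for every fixed $T>0$,
\begin{equation}\label{eq:micro}
\sup_X\ \sup_{|t|\le T/W}|\varrho(X+t)-\varrho(X)|\to0\qquad\text{as }W\to\infty .
\end{equation}
Let $\phi\in C_c^\infty(\R)$ be real and equal to $1$ near $0$. Put
\[
\phi[x,x']=\frac{\phi(x)-\phi(x')}{x-x'},\qquad \phi[x,x]=\phi'(x),\qquad \|\phi\|_*^2=\iint\phi[x,x']^2\,\rd x\,\rd x'.
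\]
We can make $\|\phi\|_*$ as small as we like. Indeed, $\|\phi\|_*^2$ is a constant multiple of $\int|s||\hat\phi(s)|^2\rd s$. So this norm is invariant under dilations, and for a fixed cutoff $\chi$ the corresponding inner product of $\chi$ and $\chi(\cdot/r)$ is $O(1/r)$. The average of $\chi(\cdot/r),\dots,\chi(\cdot/r^k)$ thus has squared norm tending to $\|\chi\|_*^2/k$ as $r\to\infty$.

Fix $\phi$ and take $\Phi=\phi(\sqrt WM)$. Let $x_k$ be the eigenvalues of $\sqrt WM$. In the eigenbasis of $M$, the derivative of $\Phi$ multiplies the $(k,l)$ entry of a perturbation by $\sqrt W\phi[x_k,x_l]$. So \eqref{eq:IBP} gives
\[
\E\,\cD(\Phi)^2\le\frac2W\E\sum_k\phi(x_k)^2+\frac4W\E\sum_{k,l}\phi[x_k,x_l]^2 .
\]
The first term is $O(W^{-1/2})$ by Lemma \ref{lem:WM}. For the second, divide the plane into squares of side $W^{-1/2}$. By \eqref{eq:cells} and Cauchy--Schwarz, each square contains at most $C$ pairs $(x_k,x_l)$ on average. The second term is therefore at most $C$ times an upper Riemann sum for $\|\phi\|_*^2$. These sums converge, because $\phi[x,x']^2$ is continuous and is $O((1+x^2)^{-1}(1+x'^2)^{-1})$. Hence
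\[
\limsup_{W\to\infty}\ \sup_X\E\,\cD(\Phi)^2\le C\|\phi\|_*^2 .
\]

Let $f$ be smooth and supported in $J=[-T/W,T/W]$, with $0\le f\le1$. For large $W$ we have $\phi(\sqrt Wx)=1$ on $J$, so $f'(M)\Phi=f'(M)$. The identity in \eqref{eq:IBP} with $F=\Tr f(M)$ then gives
\[
2\Bigl|\int f'(x)\varrho(X+x)\,\rd x\Bigr|=\bigl|\E[\Tr f(M)\,\cD(\Phi)]\bigr|\le\bigl(\E\,\cN_J(M)^2\bigr)^{1/2}\bigl(\E\,\cD(\Phi)^2\bigr)^{1/2}.
\]
Let $f$ approach the indicator of the interval between $0$ and $t$. By \eqref{eq:cells}, the upper limit of the supremum in \eqref{eq:micro} is at most $C(1+T)\|\phi\|_*$. Since $\|\phi\|_*$ can be made arbitrarily small, this proves \eqref{eq:micro}.

We have $\varrho(X+\ii T/W)=\int\varrho(X+sT/W)\,\nu(\rd s)$. So \eqref{eq:micro} and bounded convergence give, for every fixed $T$,
\begin{equation}\label{eq:microcomplex}
\sup_X|\varrho(X+\ii T/W)-\varrho(X)|\to0 .
\end{equation}

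\emph{Step 2: Pastur's equation above height $T/W$.} For $z,w\in\C_+$, let $R=(-X-w)^{-1}$. The identity $R=G+RVG+(w-z)RG$ gives
\[
\cE(z,w):=\av R-g+(z+g-w)\av{RG}=\av{RVG}+g\av{RG}.
\]
Take $\Phi=GR$, so that $\partial_\alpha\Phi=-Ge_\alpha GR$. Since $\sum_\alpha e_\alpha Ge_\alpha=(\Tr G+G)/2$, we find
\[
\cE=W^{-1}\cD(GR)-W^{-1}\av{G^2R}.
\]
Both $\sum_\alpha\|Ge_\alpha GR\|_{\HS}^2$ and $|\Tr G^2R|^2$ are at most $\|G\|_{\HS}^2\|GR\|_{\HS}^2$. Thus \eqref{eq:IBP} yields
\[
\E|\cE|^2\le CW^{-3}\,\E\bigl[\|GR\|_{\HS}^2\bigl(1+W^{-1}\|G\|_{\HS}^2\bigr)\bigr].
\]
Now use $\int RR^*\,\rd(\re w)=\pi/\im w$, the Ward identity $\|G\|_{\HS}^2=W\im g/\im z$, and \eqref{eq:cells}. For $1/(2W)\le\im z\le2$, we get
\begin{equation}\label{eq:Ebound}
\int_\R\E|\cE(z,w)|^2\,\rd(\re w)\le\frac{C}{\im w\,(W\im z)^2}.
\end{equation}

Put $\eps=\eta^{1/3}$ and $T=\eps^{-5}$, take $W>T/\eta$, and define
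\[
\cE^*=\sup\{|\cE(\ii y,w)|:\ T/W\le y\le\eta,\ \im w\ge\eps\}.
\]
The function $\cE$ is holomorphic in each variable. Apply the submean inequality to $|\cE|^2$ on the discs with centers $\ii y$ and $w$ and radii $y/2$ and $\im w/2$. This gives
\[
(\cE^*)^2\le C\iint|\cE(z,w)|^2\,\frac{\rd^2z}{(\im z)^2}\frac{\rd^2w}{(\im w)^2},
\]
where the integral is over $|\re z|\le\im z$, $T/(2W)\le\im z\le2$ and $\im w\ge\eps/2$. By \eqref{eq:Ebound},
\begin{equation}\label{eq:Estar}
\E(\cE^*)^2\le C(T\eps)^{-2}=C\eps^8,\qquad\text{so}\qquad\P(\cE^*>\eps^3/4)\le C\eps^2 .
\end{equation}

\emph{Step 3: from height $T/W$ to height $\eta$.} Assume that $\cE^*\le\eps^3/4$. For $y\in[T/W,\eta]$, put $\omega(y)=\ii y+g(\ii y)\in\C_+$. Whenever $\im\omega\ge\eps$, the choice $w=\omega$ in $\cE$ shows that $R=(-X-\omega)^{-1}$ satisfies $|\av R-g|\le\eps^3/4$. Consequently,
\begin{equation}\label{eq:Pastur}
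|\omega-\av R-\ii y|\le\frac{\eps^3}4,\qquad \av{RR^*}=\frac{\im\av R}{\im\omega}\le1+\frac{\eps^2}4 .
\end{equation}

Let $\omega,\omega'$ be two values of this function with imaginary parts at least $\eps$. Let $R,R'$ be the corresponding resolvents, and put $q=\av{RR'}$. Since $R-R'=(\omega-\omega')RR'$, subtracting the first estimates in \eqref{eq:Pastur} gives
\[
|\omega-\omega'|\,|1-q|\le\eta+\eps^3/2=3\eps^3/2 .
\]
The matrices $R,R'$ are normal and commute, and $R-R'^*=(\omega-\overline{\omega'})RR'^*$ with $|\omega-\overline{\omega'}|\ge2\eps$. Writing $|A|^2=AA^*$, we obtain
\[
2\re q=\av{|R|^2}+\av{|R'|^2}-\av{|R-R'^*|^2}\le2+\eps^2/2-4\eps^2|q|^2 .
\]
If $|q|\ge1/2$, this gives $|1-q|\ge\eps^2/4$. The same bound is trivial if $|q|<1/2$. Hence $|\omega-\omega'|\le6\eps$.

By continuity, the range of $\im\omega$ is an interval in $(0,\infty)$. We have just shown that its part above $\eps$ has length at most $6\eps$, so its total length is at most $7\eps$. Therefore
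\[
|\im g(\ii\eta)-\im g(\ii T/W)|\le8\eps\qquad\text{on the event }\{\cE^*\le\eps^3/4\}.
\]
By \eqref{eq:cells}, \eqref{eq:Estar} and Cauchy--Schwarz, the complementary event contributes at most $C\eps$ to the expectation of this difference. So \eqref{eq:Cauchy} gives $|\varrho(X+\ii\eta)-\varrho(X+\ii T/W)|\le C\eps$. Together with \eqref{eq:microcomplex}, this proves Lemma \ref{lem:block}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The assertion about $\rho_W$ was proved in Section \ref{sec:dos}. Fix $E\in(-2,2)$ and write $\rho=\rho_W(E)$. By \eqref{eq:rhoW} and \eqref{eq:localdensity}, we have $c\le\rho\le C$. We use the notation $\xi(f)=\int f\,\rd\xi$.

\smallskip
\emph{Step 1: eliminating the corridors.} For a large constant $\kappa$, let
\[
\ell=\lceil\kappa W\log N\rceil,\qquad r=\lfloor\sqrt{n/\ell}\rfloor .
\]
Assumption \eqref{eq:assumption} says that $n/\ell\to\infty$, so $r\to\infty$ and $r\ell/n\to0$. Divide the circle of blocks into $r$ \emph{corridors} of $\ell$ blocks each, alternating with $r$ \emph{boxes} whose lengths $L_1,\dots,L_r$ differ by at most one. Then $L_k\sim n/r\to\infty$. Let $\sI$ be the union of the boxes and $\sC$ the union of the corridors. Define
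\[
\wt H=H_{\sI\sI}-H_{\sI\sC}(H_{\sC\sC}-E)^{-1}H_{\sC\sI}=\wh H+\Delta,\qquad \wh H=M_1\oplus\dots\oplus M_r,
\]
where $M_k$ is the restriction of $\wt H$ to the $k$-th box.

Let $\cF$ be the $\sigma$-algebra generated by $H_{\sC\sC}$ and $H_{\sI\sC}$. Conditionally on $\cF$, the $M_k$ are independent chains. The nonzero blocks of $\Delta$ join the two neighbors of a corridor. Up to sign and transposition, they are products of the form in \eqref{eq:corridor}. Hence
\[
\E\|\Delta\|^{1/5}\le CrW^Ce^{-c\ell/W}\le CN^{C-c\kappa}.
\]
We fix $\kappa$ so large that $\P(\|\Delta\|>N^{-2})\to0$.

\smallskip
\emph{Step 2: the Poisson limit for $\wh H$.} Let $\xi_k$ be the eigenvalue process of $M_k$, rescaled by $\lambda\mapsto N\rho(\lambda-E)$, and put $\wh\xi=\sum_k\xi_k$. Given $\cF$, the intensity of $\xi_k$ has density
\[
x\mapsto\frac{L_k}{n}\,\frac{\rho^{M_k}(E+x/(N\rho))}{\rho}\le\frac Cr .
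\]
By \eqref{eq:intensity}, the sum of these densities tends to $1$ locally uniformly in $x$, and uniformly in the conditioning. Likewise, the intensity of $\xi$ has a density that is bounded by $C$ and tends to $1$.

Let $f\in C_c(\R)$ be nonnegative and supported in a bounded interval $J$. Put $a_k=\E[\xi_k(1-e^{-f})\mid\cF]$. Then $a_k\le C/r$ and $\sum_ka_k\to\int(1-e^{-f})$. For numbers $q_i\in[0,1]$ we have $0\le\prod_i(1-q_i)-1+\sum_iq_i\le\sum_{i<j}q_iq_j$. So Lemma \ref{lem:WM} gives
\[
0\le\E[e^{-\xi_k(f)}\mid\cF]-1+a_k\le\E[\xi_k(J)(\xi_k(J)-1)\mid\cF]\le C/r^2 .
\]
All these estimates are uniform in the conditioning. By conditional independence,
\begin{equation}\label{eq:hatPoisson}
\E e^{-\wh\xi(f)}=\E\prod_{k=1}^r\bigl(1-a_k+O(r^{-2})\bigr)\to\exp\Bigl(-\int(1-e^{-f})\Bigr).
\end{equation}

\emph{Step 3: comparing the counts.} Let $P$ be the projection onto $\sI$, and let $n_-$ denote the number of negative eigenvalues. Sylvester's law of inertia, applied to the Schur complement, gives for every real $t$
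\[
n_-(H-E-tP)=n_-(H_{\sC\sC}-E)+n_-(\wt H-E-t).
\]
By the min--max principle, $n_-(H-E-t)$ is at least the left side when $t\ge0$, and at most the left side when $t\le0$. Subtracting the identity at $t=0$, we obtain
\begin{equation}\label{eq:onesided}
\cN_I(H)\ge\cN_I(\wt H)\qquad\text{for }I=[E,E+t)\text{ or }I=[E-t,E),\quad t>0 .
\end{equation}

Fix an interval $J=[0,s)$ or $J=[-s,0)$, and put $I=E+J/(N\rho)$. Let $\Omega$ be the event that $\|\Delta\|\le N^{-2}$ and that $\wh H$ has no eigenvalue within distance $N^{-2}$ of an endpoint of $I$. Step 1 and Lemma \ref{lem:WM} give $\P(\Omega)\to1$. On $\Omega$, Weyl's inequality gives $\cN_I(\wt H)=\cN_I(\wh H)$, so $\xi(J)\ge\wh\xi(J)$ by \eqref{eq:onesided}. Therefore
\[
\E|\xi(J)-\wh\xi(J)|\le\E\xi(J)-\E\wh\xi(J)+2\,\E[\wh\xi(J)\one_{\Omega^c}]\to0 .
\]
Here both means tend to $|J|$ by Step 2, and $\E\wh\xi(J)^2\le C$ by Lemma \ref{lem:WM}.

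The indicators of these intervals span a dense subspace of $L^1(\R)$, and both processes have intensity at most $C$. It follows that $\E|\xi(f)-\wh\xi(f)|\to0$ for every $f\in C_c(\R)$. Together with \eqref{eq:hatPoisson}, this proves (i). Part (ii) follows by rescaling, since $\rho_W(E)\to\rsc(E)>0$ by \eqref{eq:rhoW}.

\smallskip
\emph{Step 4: correlation functions.} After a change of variables, the left side of (iii) is $\E\,S_F(\xi)$, where $S_F(\xi)$ is the sum of $F$ over ordered $k$-tuples of points of $\xi$ with distinct labels. The functional $S_F$ is vaguely continuous on locally finite counting measures. If $F$ is supported in $J^k$ for a bounded interval $J$, then $|S_F(\xi)|\le\|F\|_\infty\xi(J)^k$. By Lemma \ref{lem:WM}, each moment of $\xi(J)$ is bounded uniformly in $N$, so $S_F(\xi)$ is uniformly integrable. By (i), its expectation converges to the corresponding expectation for $\mathrm{PPP}(\rd\lambda)$, which is $\int F$. This proves (iii) and completes the proof of Theorem \ref{thm:main}. \qed

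\section{Open Problems}\label{sec:open}
\begin{enumerate}
\item {\bf The logarithmic factor.} Poisson statistics are expected whenever $W^2/N\to0$. In our proof, \eqref{eq:assumption} is used only to fit the corridors into the circle, and Lemma \ref{lem:dos} does not need it. Removing the logarithm would require a decoupling across corridors whose length is a large constant multiple of $W$ blocks.

\item {\bf Rates.} Step 1 of Section \ref{sec:block} gives no polynomial rate in $W$. Can a one-block argument recover the bound $|\rho_W-\rsc|\le CW^{-\delta}$ that \cite{FZ} proves in the bulk?

\item {\bf Other entry distributions.} Fan and Zou ask whether their theorem extends to non-Gaussian entries. Lemma \ref{lem:Drogin} is known for a class of smooth distributions \cite{Drogin}. For the present approach, the main missing inputs are versions of Lemmas \ref{lem:WM} and \ref{lem:block} for Wigner blocks with arbitrary deformations.
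\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AEK} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, \emph{Quadratic vector equations on complex upper half-plane}, Mem. Amer. Math. Soc. 261 (2019).

\bibitem{Biane} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{BH} B. Brodie and P. D. Hislop, \emph{The density of states and local eigenvalue statistics for random band matrices of fixed width}, arXiv:2008.13167.

\bibitem{CMI} G. Casati, L. Molinari and F. Izrailev, \emph{Scaling properties of band random matrices}, Phys. Rev. Lett. 64 (1990), 1851--1854.

\bibitem{CS} N. Chen and C. K. Smart, \emph{Random band matrix localization by scalar fluctuations}, arXiv:2206.06439.

\bibitem{CPSS} G. Cipolloni, R. Peled, J. Schenker and J. Shapiro, \emph{Dynamical localization for random band matrices up to $W\ll N^{1/4}$}, arXiv:2206.05545.

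\bibitem{DLS} M. Disertori, M. Lohmann and S. Sodin, \emph{The density of states of 1D random band matrices via a supersymmetric transfer operator}, arXiv:1810.13150.

\bibitem{DPS} M. Disertori, H. Pinson and T. Spencer, \emph{Density of states for random band matrices}, Comm. Math. Phys. 232 (2002), 83--124.

\bibitem{Drogin} R. Drogin, \emph{Localization of one-dimensional random band matrices}, arXiv:2508.05802.

\bibitem{ER} L. Erd\H{o}s and V. Riabov, \emph{The zigzag strategy for random band matrices}, preprint (2025).

\bibitem{FZ} J. Fan and G. Zou, \emph{Poisson statistics of one-dimensional random band matrices}, arXiv:2609.23389.

\bibitem{FM} Y. V. Fyodorov and A. D. Mirlin, \emph{Scaling properties of localization in random band matrices: a $\sigma$-model approach}, Phys. Rev. Lett. 67 (1991), 2405--2409.

\bibitem{GK} F. Germinet and F. Klopp, \emph{Spectral statistics for random Schr\"odinger operators in the localized regime}, arXiv:1011.1832.

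\bibitem{GR} P. Ghosal and G. Remy, \emph{Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices}, arXiv:2611.15085.

\bibitem{Ghosh} S. Ghosh, \emph{Determinantal processes and completeness of random exponentials: the critical case}, Probab. Theory Related Fields 163 (2015), 643--665.

\bibitem{Han} Y. Han, \emph{Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices}, arXiv:2612.04018.

\bibitem{HRS} J. W. Helton, R. Rashid Far and R. Speicher, \emph{Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints}, Int. Math. Res. Not. (2007).

\bibitem{HK} P. D. Hislop and M. Krishna, \emph{On the local eigenvalue statistics for random band matrices in the localization regime}, J. Stat. Phys. 187 (2022).

\bibitem{Joh} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998), 151--204.

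\bibitem{LY} B. Landon and H.-T. Yau, \emph{Convergence of local statistics of Dyson Brownian motion}, arXiv:1504.03605.

\bibitem{Lloyd} P. Lloyd, \emph{Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states}, J. Phys. C 2 (1969), 1717--1725.

\bibitem{Min} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. 177 (1996), 709--725.

\bibitem{Mol} S. A. Molchanov, \emph{The local structure of the spectrum of the one-dimensional Schr\"odinger operator}, Comm. Math. Phys. 78 (1981), 429--446.

\bibitem{Pastur} L. A. Pastur, \emph{On the spectrum of random matrices}, Theoret. and Math. Phys. 10 (1972), 67--74.

\bibitem{PSSS} R. Peled, J. Schenker, M. Shamis and S. Sodin, \emph{On the Wegner orbital model}, Int. Math. Res. Not. (2019), 1030--1058; arXiv:1608.02922.

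\bibitem{Sch} J. Schenker, \emph{Eigenvector localization for random band matrices with power law band width}, Comm. Math. Phys. 290 (2009), 1065--1097.

\bibitem{SS} M. Shcherbina and T. Shcherbina, \emph{Transfer matrix approach to 1d random band matrices: density of states}, arXiv:1603.08476.

\bibitem{YY} H.-T. Yau and J. Yin, \emph{Delocalization of one-dimensional random band matrices}, arXiv:2501.01718.

\end{thebibliography}

\end{document}
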